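\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Hv}{\mathbf{H}}
\newcommand{\Lt}{\mathbf{L}}
\newcommand{\Ph}{\mathbf{\Phi}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\mon}{\mu_{\sf on}}
\newcommand{\mor}{\mu_{\sf or}}
\newcommand{\moff}{\mu_{\sf off}}

\title{The Phase Transition of Online Kernel Design for\\ Signals Drawn from a Gaussian Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, to first order, how many noisy linear measurements are needed to reconstruct a sparse Gaussian mixture when each measurement may depend on the earlier ones. Suppose that a signal of dimension $n$ has on average $k$ nonzero Gaussian entries, and that the signal-to-noise ratio diverges as $(n/k)^{2a+o(1)}$ with $a\ge0$. Under a mild growth condition on $k$, the normalized minimum mean-squared error (MMSE) vanishes with more than $k/(1-\frac23e^{-a})$ measurements and does not vanish with fewer. In particular, the threshold is exactly $3k$ at every subpolynomial signal-to-noise ratio, where no offline kernel succeeds with $O(k)$ measurements. We also find the thresholds for block-sparse mixtures and for matching the accuracy of an oracle that knows the support. Finally, for independent patches from an arbitrary Gaussian mixture, online design attains the low-noise MMSE of an oracle that knows every class, including its constant, at every rate above the mean rank. The converse covers all adaptive strategies. The matching constructions superimpose different stages of many searches in one measurement.
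\end{abstract}

\section{Introduction}

A signal drawn from a Gaussian mixture model (GMM) with low-rank components lies on one of finitely many affine subspaces. Renna, Calderbank, Carin and Rodrigues \cite{Renna} showed that, as the noise vanishes, the number of measurements needed for reconstruction is within one of the largest rank. They also showed that this remains so for an optimized kernel. Their kernels are designed offline, and they leave open whether online design, in which each row depends on the previous outcomes, affects the phase transition.

Online designs for GMMs have been built from greedy information criteria and from two-step procedures that classify first and then measure the detected class \cite{Carson,Duarte,Braun}. These works do not identify the best achievable performance. For sparse signals, the main order-wise result is due to Indyk, Price and Woodruff \cite{IPW}, who recover arbitrary approximately sparse vectors from $O(k\log\log(n/k))$ adaptive measurements. See \cite{Nakos} for refinements and \cite{PW} for an $\Omega(\log\log n)$ lower bound when $k=1$. Under measurement noise, adaptivity cannot greatly reduce the required energy \cite{ACD}, and nearly optimal energy is attained with about $2k\log_2(n/k)$ measurements \cite{MN}. The information bounds of \cite{AS} leave room for $\Theta(k)$ measurements. To our knowledge, no sharp threshold for the number of adaptive measurements has appeared.

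We find this threshold for sparse GMMs, in a regime where the number of classes grows as the noise decreases. The main contributions are:
\begin{itemize}
\item The exact online phase transition. If the nonzero entries occur in $k$ blocks of size $b$ and the signal-to-noise ratio has exponent $a$, it lies at $\mon k$ measurements, where
\begin{equation}
\mon=\max\Big\{b,\ \frac1{1-\frac23e^{-a}}\Big\}.\label{eq:on}
\end{equation}
\item The exact threshold $\mor k$ for estimating almost all entries as accurately as if they had been observed directly, where
\begin{equation}
\mor=b+\frac2{1+2a}.\label{eq:or}
\end{equation}
\item An upper bound on the information that any adaptive kernel conveys about the class, in terms of the singular values of the kernel on the support.
\item For every fixed GMM, the exact low-noise MMSE of online design at every rate above the phase transition.
\end{itemize}

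Several ingredients have precedents. Locating an entry from a ratio of measurements, and shrinking its list of candidates ever faster, come from \cite{IPW}. Our schedule is in the spirit of block Markov superposition coding \cite{CEG}. Geometric column powers with successive detection appear in \cite{FRG}. Determinant bounds for fixed random kernels appear in \cite{WWR}, and bounding information through an auxiliary output density is the duality method of \cite{LM}. Lemma~\ref{lem:round} is a vertex argument as in \cite{BF}.

Section~\ref{sec:model} gives the model. Section~\ref{sec:fixed} introduces the schedule and treats a fixed GMM. Section~\ref{sec:sparse} treats sparse GMMs, Section~\ref{sec:off} compares with offline kernels, Section~\ref{sec:num} evaluates the thresholds, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:lem} contains three lemmas, and Appendices~\ref{app:fixed}--\ref{app:suff} contain the longer proofs.

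Bold letters denote vectors and matrices, $(\cdot)^\dag$ is the transpose, and $\Ph_S$ consists of the columns of $\Ph$ indexed by $S$. Logarithms are natural. The symbols $O_P$ and $o_P$ denote orders in probability, and $C$ denotes a constant that may change from line to line.

\section{System model}\label{sec:model}

A signal $\x\in\mathbb R^n$ is observed through
\begin{equation}
y_t=\boldsymbol\phi_t^\dag\x+z_t,\qquad t=1,\dots,\ell,
\end{equation}
where the $z_t$ are independent $\mathcal N(0,\sigma^2)$ variables. The kernel $\Ph$ has rows $\boldsymbol\phi_t^\dag$. It is \emph{online} if $\boldsymbol\phi_t$ is a function of $y_1,\dots,y_{t-1}$ and of an independent random seed, and \emph{offline} if it depends on the seed alone. As in \cite{Renna}, we require $\mathrm{tr}(\Ph\Ph^\dag)\le\ell$, here for every outcome. We write $\MMSE$ for the infimum of $\E\|\x-\hat\x\|^2$ over online kernels and estimators. In converse arguments we condition on the seed.

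\emph{Fixed GMM sources.} The signal consists of $N$ independent patches in $\mathbb R^{n_0}$. Each is drawn from a fixed finite GMM in which class $c$ has probability $p_c$ and covariance of rank $s_c$. The mean rank is $d=\sum_cp_cs_c>0$. The patches are measured jointly, with $\ell=\lfloor\rho N\rfloor$.

\emph{Sparse GMM sources.} The signal consists of $N$ independent blocks of fixed size $b\ge1$. Each block is \emph{active} with probability $1/B$, in which case it is $\mathcal N(\mathbf 0,\Id_b)$, and is zero otherwise. The class is the support $S$ of $\x$. We put
\begin{equation}
k=\frac NB,\qquad \ell=\lfloor\mu k\rfloor,\qquad \snr=\frac1{B\sigma^2},\qquad a_n=\frac{\log\snr}{2\log B}.
\end{equation}
Thus $\snr$ is the signal-to-noise ratio of a fixed unit-norm row. We fix $\mu>0$ and consider any sequence of problems with
\begin{equation}
B\to\infty,\qquad\snr\to\infty,\qquad a_n\to a\in[0,\infty),\qquad\frac{\log k}{\log(2+1/a_n)}\to\infty.\label{eq:regime}
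\end{equation}
For $a>0$ the last condition says only that $k\to\infty$. For $a=0$ it holds whenever $k$ exceeds every power of $\log B$.

An oracle that knows $S$ can estimate each nonzero entry with error of order $\sigma$. To compare with it, fix any $K\to\infty$ with $\log K=o(\log B)$. Let $\Err$ be the infimum, over online kernels and estimators, of $\E\,\#\{i:|x_i-\hat x_i|>K\sigma\}$.

\section{Fixed GMM sources}\label{sec:fixed}

A continuous unknown in a measurement masks everything weaker than itself. Once the unknown has been measured elsewhere, it can be subtracted, and the weaker terms are exposed. The following schedule exploits this observation.

Divide the signal into cells $\x^{(1)},\dots,\x^{(i_{\max})}$. Each cell passes through $T$ search rounds. In round $j$, cell $i$ asks for $\A_{i,j}\x^{(i)}$, where $\A_{i,j}$ has $r$ rows and may depend on the answers to its earlier rounds. Given weights $\omega_1<\dots<\omega_T$, \emph{frame} $t$, for $2-2^T\le t\le i_{\max}$, begins with the $r$ measurements
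\begin{equation}
\y_t=\sum_{j=1}^T\omega_j\A_{c(t,j),j}\,\x^{(c(t,j))}+\z_t,\qquad c(t,j)=t+2^{T-j}-1.\label{eq:frame}
\end{equation}
Terms whose cell does not exist are omitted. Cell $t=c(t,T)$ has now finished its search. It is \emph{read} by direct measurements, which produce an estimate $\hat\x^{(t)}$. The \emph{answer} to round $j$ of cell $c(t,j)$ is
\begin{equation}
\omega_j^{-1}\Big(\y_t-\sum_{j'>j}\omega_{j'}\A_{c(t,j'),j'}\,\hat\x^{(c(t,j'))}\Big).\label{eq:answer}
\end{equation}
This schedule is causal. For $j<T$, the answer is first needed in frame $t+2^{T-j-1}$, and every cell subtracted in \eqref{eq:answer} has index at most $t+2^{T-j-1}-1$. For a long sequence of cells, the search therefore costs about $r$ measurements per cell, however large $T$ is.

\begin{theorem}\label{th:fixed}
For every fixed GMM source and every $\rho>d$,
\begin{equation}
\lim_{\sigma\to0}\liminf_{N\to\infty}\frac{\MMSE}{N\sigma^2}=\lim_{\sigma\to0}\limsup_{N\to\infty}\frac{\MMSE}{N\sigma^2}=\frac{d^2}\rho.
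\end{equation}
The same limit holds if all classes are revealed before the kernel is designed. For $\rho<d$, $\liminf_N\MMSE/N$ is bounded away from zero uniformly in $\sigma$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fixed}.
\end{IEEEproof}

The location $d$ of this transition is the information dimension, as one expects from \cite{WV}. The content of the theorem is the constant:
\begin{itemize}
\item It is the joint-measurement counterpart of the constant $s^2/\ell$ found in \cite{Renna} for a single Gaussian of rank $s$. It depends neither on the ambient dimension nor on the relative position of the classes.
\item It stays bounded as $\rho\downarrow d$. By contrast, the noise sensitivity predicted in \cite{WV} for random kernels diverges at the transition.
\end{itemize}

\section{Sparse GMM sources}\label{sec:sparse}

\subsection{Necessary condition}

Let $\nu(\tau)$ be the expected number of singular values of $\Ph_S$ that exceed $\tau$.

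\begin{theorem}\label{th:info}
For a sparse GMM source with $B\ge2$, every online kernel, every $\tau\in[\sigma,1]$ and every $R\ge2$,
\begin{equation}
I(S;\y)\le\nu(\tau)\log\Big(1+\frac{\min\{n,\ell/\tau^2\}}k\Big)+\int_\sigma^\tau\big(\ell-\nu(v)\big)\frac{dv}v+Ck\Big(\frac{\log B}R+R^4\Big),\label{eq:info}
\end{equation}
where $C$ depends only on $b$ and $\mu$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:info}.
\end{IEEEproof}

The first term says that, at resolution $\tau$, the output reveals the positions of only about $\nu(\tau)$ entries. These lie among the at most $\ell/\tau^2$ columns that have received enough energy. The integral says that, at each finer resolution $v$, the unknown amplitudes occupy $\nu(v)$ of the $\ell$ dimensions.

\begin{theorem}\label{th:nec}
Assume \eqref{eq:regime}.
(a) If $\liminf\MMSE/k=0$, then $\mu\ge\mon$.
(b) If $\liminf\Err/k=0$, then $\mu\ge\mor$.
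\end{theorem}
\begin{IEEEproof}
Pass to a subsequence, with kernels and estimators, along which the relevant error is $o(k)$. In either case, thresholding the estimated first coordinate of each block at a slowly vanishing level misclassifies $o(k)$ blocks on average. Fano's inequality, applied blockwise, gives $H(S|\y)=o(k\log B)$. Hence $I(S;\y)\ge(1-o(1))k\log B$.

The functions $u\mapsto\nu(B^{-u})/k$ are nondecreasing and lie in $[0,\mu]$. By Helly's theorem, a further subsequence converges pointwise to a function $f$. Put $U=\frac12+a$, and apply \eqref{eq:info} with $\tau=B^{-u}$ and $R=(\log B)^{1/5}$. Since $\sigma=B^{-1/2-a_n}$, we obtain
\begin{equation}
F(u):=1-\int_u^U(\mu-f(v))\,dv\ \le\ \min\{2u,1\}f(u),\qquad0<u<U.\label{eq:F}
\end{equation}

(a) We have $F'=\mu-f$ almost everywhere. On $(0,\frac12)$, \eqref{eq:F} gives $(\sqrt u\,F)'\le\mu\sqrt u$, so $F(\frac12)\le\mu/3$. On $(\frac12,U)$, it gives $(e^u(\mu-F))'\ge0$. As $F(U)=1$,
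\begin{equation}
\mu-1\ge e^{-a}\big(\mu-F(\tfrac12)\big)\ge\tfrac23\mu e^{-a}.\label{eq:ode}
\end{equation}
By Lemma~\ref{lem:dens}, given $S$ and $\y$, the vector $\x_S$ is Gaussian with covariance $\mathbf\Gamma=(\Id+\Ph_S^\dag\Ph_S/\sigma^2)^{-1}$. Its trace is at least $|S|-\ell$, so also $\mu\ge b$.

(b) A coordinate with $\Gamma_{ii}>4K^2\sigma^2$ is missed by more than $K\sigma$ with conditional probability at least $\frac12$. There are thus $o(k)$ such coordinates on average. Deleting them leaves a principal submatrix of $\mathbf\Gamma$ with trace at most $4K^2\sigma^2|S|$. For $\tau\ge\sigma$, this submatrix has at most $8K^2\tau^2|S|$ eigenvalues of size at least $\sigma^2/(2\tau^2)$. Each eigenvalue of $\Ph_S^\dag\Ph_S$ that is at most $\tau^2$ gives an eigenvalue of $\mathbf\Gamma$ of at least that size. By interlacing, $\nu(\tau)\ge bk(1-8K^2\tau^2)-o(k)$, so $f\ge b$ on $(0,U)$. Letting $u\to0$ in \eqref{eq:F} gives $1\le U(\mu-b)$.
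\end{IEEEproof}

\subsection{Sufficient condition}

\begin{theorem}\label{th:suff}
Assume \eqref{eq:regime}.
(a) If $\mu>\mon$, then $\MMSE/k\to0$.
(b) If $\mu>\mor$, then $\Err/k\to0$.
Both statements hold with kernels whose rows all have norm at most one.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:suff}.
\end{IEEEproof}

The construction explains the constants. Take $b=1$. A unit-norm row spread over $L$ candidate positions sees an entry at amplitude $L^{-1/2}$. Learning $2\Delta$ nats about its position therefore raises the logarithm of its amplitude by $\Delta$. If the searches are stacked as in \eqref{eq:frame}, two measurements per entry carry the whole position within the amplitude range $[B^{-1/2},1]$. A third measurement reads the value.

When $a>0$, the two search measurements still have the range $[B^{-1/2-a},B^{-1/2}]$ unused. A fixed layered kernel placed in this range recovers $2(1-e^{-a})$ further entries. Three measurements then serve $3-2e^{-a}$ entries, which gives \eqref{eq:on}.

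\subsection{The MMSE phase transition}

Theorems~\ref{th:nec} and \ref{th:suff} show that $\mon$ and $\mor$ are the exact thresholds. In particular:
\begin{itemize}
\item For $b=1$ and $a=0$, the threshold is $3k$, however slowly $\snr$ diverges. The same $3k$ measurements give oracle accuracy.
\item For $b\ge3$, the noiseless limit $bk$ is attained throughout \eqref{eq:regime}. For $b=2$, it is attained exactly when $a\ge\log\frac43$.
\item For $b=1$ and $a>0$, oracle accuracy costs strictly more than a vanishing MMSE.
\end{itemize}

\section{From online to offline kernels}\label{sec:off}

To measure the gain from adaptivity, we record what the same arguments give for offline kernels.

\begin{proposition}
Assume \eqref{eq:regime} and allow only offline kernels. The threshold for $\MMSE/k\to0$ is $\moff=\max\{b,1/(1-e^{-a})\}$, which is infinite for $a=0$. No finite $\mu$ gives $\Err/k\to0$.
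\end{proposition}
\begin{IEEEproof}
An offline kernel is independent of $S$, so $\nu(\tau)\le\E\|\Ph_S\|_F^2/\tau^2\le\ell/(B\tau^2)$. Hence $f=0$ on $(0,\frac12)$. This contradicts $f\ge b$ in the proof of Theorem~\ref{th:nec}(b). It also gives $F(\frac12)\le0$, so the first inequality in \eqref{eq:ode} yields $\mu(1-e^{-a})\ge1$.

For sufficiency, use Appendix~\ref{app:suff} with $\theta=0$, with $\moff$ in place of $\mon$, and without search rounds. Each cell is measured by the matrix $\G/(g\sqrt B)$ of Lemma~\ref{lem:base}.
\end{IEEEproof}

Online design thus lowers the threshold strictly whenever $\moff>b$. For $b=1$ this holds at every finite $a$.

\section{Numerical results}\label{sec:num}

The table evaluates the three formulas for $b=1$, in measurements per nonzero entry. These are limiting values, not simulations.
\begin{center}
\begin{tabular}{l|cccccc}
$a$ & $0$ & $0.1$ & $0.25$ & $0.5$ & $1$ & $2$\\\hline
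offline, $\moff$ & $\infty$ & $10.51$ & $4.52$ & $2.54$ & $1.58$ & $1.16$\\
online, $\mon$ & $3$ & $2.52$ & $2.08$ & $1.68$ & $1.32$ & $1.10$\\
online with oracle accuracy, $\mor$ & $3$ & $2.67$ & $2.33$ & $2.00$ & $1.67$ & $1.40$
\end{tabular}
\end{center}

\section{Conclusion}\label{sec:concl}

Online design changes the phase transition of sparse GMMs, and \eqref{eq:on} gives its new position. For a fixed GMM, it removes the entire first-order cost of not knowing the class. The results concern random signals under Gaussian measurement noise, and they do not give a worst-case guarantee of the kind proved in \cite{IPW}. They are also asymptotic: the schedule has a start-up cost of $2^T$ frames, and we make no claim about moderate problem sizes.

\appendices

\section{Useful lemmas}\label{app:lem}

\begin{lemma}\label{lem:dens}
Let $\K=\K(\y)$ have $\ell$ rows, where row $t$ depends only on $y_1,\dots,y_{t-1}$, and let $\tau>0$. Put $\mathbf C=\tau^2\Id+\K\K^\dag$. Then
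\[
p_{\K,\tau}(\y)=\det(2\pi\mathbf C)^{-1/2}\exp\big(-\tfrac12\y^\dag\mathbf C^{-1}\y\big)
\]
is a probability density. It is the output density when $\K$ measures $\mathbf g\sim\mathcal N(\mathbf 0,\Id)$ in noise of variance $\tau^2$. Given $\y$, the vector $\mathbf g$ is Gaussian with covariance $(\Id+\K^\dag\K/\tau^2)^{-1}$.
\end{lemma}
\begin{IEEEproof}
By the chain rule, the joint density is proportional to $\exp(-\frac12\|\mathbf g\|^2-\|\y-\K(\y)\mathbf g\|^2/(2\tau^2))$, with the same constant as for a fixed matrix. For fixed $\y$, the integral over $\mathbf g$ is the usual Gaussian one.
\end{IEEEproof}

\begin{lemma}\label{lem:round}
Let $\K$ have $m$ columns and at most $r$ singular values above $\lambda$. For every $\x\in\mathbb R^m$ and $R\ge2$, there is $\x'$ with at most $r+m/R$ nonzero entries such that $\|\x'\|\le R\|\x\|$ and $\|\K(\x-\x')\|\le\lambda R\|\x\|$.
\end{lemma}
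\begin{IEEEproof}
Consider the vectors $\boldsymbol\xi\in[0,R]^m$ for which $(\xi_ix_i-x_i)_i$ is orthogonal to the right singular vectors with singular value above $\lambda$. They form a polytope that contains the all-ones vector. Choose a vertex that minimizes $\sum_i\xi_i$. At most $r$ of its coordinates lie in $(0,R)$, and at most $m/R$ equal $R$. Take $x_i'=\xi_ix_i$.
\end{IEEEproof}

\begin{lemma}\label{lem:base}
Fix integers $r,s',J$ with $0\le Js'<r$, and fix $\eta'>0$. Put $u_0=0$ and $u_j=u_{j-1}+s'/(r-js')+\eta'$. Let $\mathbf v$ consist of $O(B)$ coordinates of the sparse source, including $J$ disjoint groups of whole blocks. Call $\mathbf v$ \emph{regular} if it has at most $r$ nonzero entries and each group has at most $s'$ active blocks. Let $g\to\infty$ and $\delta\to0$ as $B\to\infty$.

There is a deterministic matrix $\G$ with $r$ rows and $\|\G\|_F\le g\sqrt B$ with the following property. Outside an event of probability $o(1)$, a regular $\mathbf v$ can be estimated to within $\sqrt\delta$ from $\G\mathbf v+\mathbf e$ and the support of $\mathbf v$ outside the groups, for every $\mathbf e$ with $\|\mathbf e\|\le\delta B^{-u_J}$.
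\end{lemma}
\begin{IEEEproof}
Let $\G_0$ have independent standard Gaussian entries. To form $\G$, multiply the columns of the first coordinates of the blocks in group $j$ by $B^{-u_{j-1}}$, and all other columns by $B^{-u_J}$. Let $S_j$ be the set of active first coordinates in group $j$. We may assume that all nonzero entries of $\mathbf v$ exceed $1/\log B$ in modulus. We may also assume that, for each $j$, the columns of weight at most $B^{-u_j}$ and the error $\mathbf e$ together contribute at most $B^{-u_j}\log B$ in norm. Both events have probability $1-o(1)$.

Suppose that $S_1,\dots,S_{j-1}$ are known. Accept a set $\mathcal T$ of at most $s'$ first coordinates of group $j$ if the observation is within $B^{-u_j}\log B$ of the span of the columns in $S_1\cup\dots\cup S_{j-1}\cup\mathcal T$. The set $S_j$ is accepted. If $\mathcal T\not\supseteq S_j$ is accepted, the contribution of $S_j$ is within $2B^{-u_j}\log B$ of that span. Its component orthogonal to the span is an isotropic Gaussian of dimension at least $r-js'$, with standard deviation at least $B^{-u_{j-1}}/\log B$. The probability of this event is therefore at most
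\[
\big(CB^{-(u_j-u_{j-1})}\log^2B\big)^{r-js'}=o(B^{-s'}).
\]
There are $O(B^{s'})$ sets $\mathcal T$. With probability $1-o(1)$, the smallest accepted set is thus $S_j$ for every $j$.

The support of $\mathbf v$ is now known. Its at most $r$ columns in $\G_0$ have least singular value at least $\sqrt\delta$ with probability $1-o(1)$, and least squares then has error at most $\sqrt\delta$. Finally, $\|\G\|_F=O_P(\sqrt B)$, so averaging gives a deterministic choice of $\G$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:fixed}}\label{app:fixed}

\subsection{Lower bound}
Reveal the classes, and let $m$ be their total rank, so that $\E m=dN$. By Lemma~\ref{lem:dens}, in orthonormal coordinates on the class subspace, the posterior precision matrix has trace at most $CN+\ell/\sigma^2$. Its inverse has trace at least $m^2/(CN+\ell/\sigma^2)$. Hence $\MMSE\ge Nd^2\sigma^2/(\rho+C\sigma^2)$. The posterior and prior precisions differ by a matrix of rank at most $\ell$. Hence also $\MMSE\ge(dN-\ell)\lambda_{\min}$, where $\lambda_{\min}$ is the least positive eigenvalue of any class covariance.

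\subsection{Upper bound}
Fix $\varrho<\rho/d$. A cell consists of $L$ patches, where $L$ is fixed and large. Use \eqref{eq:frame} on batches of $2^T$ cells, with $r=1$ and $T=n_0L$. Round $j$ asks for coordinate $j$ and has weight $\omega_j=\delta^{T+1-j}$, where $\delta=\sigma^{1/(T+1)}$. For small $\sigma$, the search uses at most two rows per cell, each of norm at most one.

The $T$ answers form an estimate $\tilde\x$ of the cell. The possible class assignments define finitely many affine subspaces. Among those within $\sqrt\delta$ of $\tilde\x$, choose one of least dimension and call it $V$. If there is none, choose any of the subspaces. Read the cell along an orthonormal basis of the directions of $V$, using rows of squared norm $\varrho$, to obtain $\hat\x\in V$.

Call the cell \emph{good} if it lies in $V$ and $\dim V$ is at most the total rank of its true classes. For a good cell, $\hat\x-\x=O_P(\sigma)$. If all earlier cells of the batch are good, \eqref{eq:answer} gives $\tilde\x-\x=O_P(\delta)$. The true subspace is then a candidate with probability $1-o(1)$. Every listed subspace that does not contain the cell is at positive distance from it, so with probability $1-o(1)$ none of these is a candidate. By induction, the whole batch is good with probability $1-\varepsilon_\sigma$, where $\varepsilon_\sigma\to0$.

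It remains to make the cost of a failure $o(\sigma^2)$. Choose $\vartheta\to\infty$ with $\vartheta^2\varepsilon_\sigma\to0$. After the batch, measure each cell along two independent uniformly random unit vectors. Keep $\hat\x$ if both outcomes are within $\vartheta\sigma$ of the values it predicts. Otherwise, measure all $T$ coordinates afresh with unit rows and use these outcomes as the estimate.

A coordinate of a random unit vector has bounded density for $T\ge3$. The conditional probability of keeping $\hat\x$ is therefore at most $C\vartheta^2\sigma^2/\|\x-\hat\x\|^2$. Cells that are kept but not good contribute at most $C\vartheta^2\sigma^2\varepsilon_\sigma=o(\sigma^2)$ to the mean-squared error. Remeasurement has probability $o(1)$ and also contributes $o(\sigma^2)$. Good cells contribute at most $dL\sigma^2/\varrho$.

The expected number of rows per cell is at most $dL+4+o(1)$, and the expected energy is at most $\varrho dL+4+o(1)$. Both are below $\rho L$ for large $L$ and small $\sigma$. Process the batches in order, and stop if the next one could exceed either budget. The batches are independent and have bounded cost, so the expected fraction of unprocessed patches vanishes as $N\to\infty$. Estimate those patches by their mean. The error per patch is at most $(d/\varrho+o(1))\sigma^2$, and we let $\varrho\uparrow\rho/d$.

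\section{Proof of Theorem~\ref{th:info}}\label{app:info}

By Lemma~\ref{lem:dens}, the density of $\y$ given $S$ is $p_{\Ph_S,\sigma}$. For every density $q$,
\begin{equation}
I(S;\y)\le\E\log\frac{p_{\Ph_S,\sigma}(\y)}{q(\y)}.\label{eq:dual}
\end{equation}

\subsection{The auxiliary density}
A column becomes \emph{heavy} at the first row at which the sum of its squared entries so far exceeds $\tau^2$. Write $\Ph=\Hv+\Lt$, where $\Hv$ keeps the entries of each column from that row onward. Every column of $\Lt$ has norm at most $\tau$. There are at most $M=\min\{n,\lfloor\ell/\tau^2\rfloor\}$ heavy columns. Number them in the order in which they become heavy, breaking ties by index.

For $\mathcal T\subseteq\{1,\dots,M\}$ and $\mathcal U\subseteq\{1,\dots,n\}$, let $\K_{\mathcal T,\mathcal U}$ consist of the columns of $\Hv$ whose numbers are in $\mathcal T$, followed by $\Lt_{\mathcal U}$. An unassigned number gives a zero column. Row $t$ of this matrix depends only on $y_1,\dots,y_{t-1}$, because a column of $\Hv$ is zero until it receives its number. Hence
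\[
q=\sum_{\mathcal T,\mathcal U}\pi_M(\mathcal T)\,\pi_n(\mathcal U)\,p_{\K_{\mathcal T,\mathcal U},\tau}
\]
is a density, where $\pi_m$ includes each of $m$ elements independently with probability $k/(k+m)$. Note that
\begin{equation}
-\log\pi_m(\mathcal T)\le|\mathcal T|\log(1+m/k)+k.\label{eq:prior}
\end{equation}

\subsection{Selecting one term}
Fix a realization of $(\x,\z)$. Let $\varsigma_1,\dots,\varsigma_\ell$ be the singular values of $\Ph_S$, padded with zeros, and let $\hat\nu$ of them exceed $\tau$. Since $\|\Lt_S\|_F^2\le|S|\tau^2$, at most $|S|/R^2$ singular values of $\Lt_S$ exceed $R\tau$. By Weyl's inequality, at most $\hat\nu+|S|/R^2$ singular values of $\Hv_S$ exceed $(R+1)\tau$.

Apply Lemma~\ref{lem:round} to $(\Hv_S,\x_S)$ and to $(\Lt_S,\x_S)$. We obtain sets with
\begin{equation}
|\mathcal T|\le\hat\nu+2|S|/R,\qquad|\mathcal U|\le2|S|/R,\label{eq:sizes}
\end{equation}
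and a vector $\mathbf g$ such that, for $\K=\K_{\mathcal T,\mathcal U}$,
\[
\|\mathbf g\|^2\le2R^2\|\x\|^2,\qquad\|\y-\K\mathbf g\|\le3R^2\tau\|\x\|+\|\z\|.
\]
Consequently,
\begin{equation}
\y^\dag(\tau^2\Id+\K\K^\dag)^{-1}\y=\min_{\mathbf g'}\Big\{\|\mathbf g'\|^2+\frac{\|\y-\K\mathbf g'\|^2}{\tau^2}\Big\}\le20R^4\|\x\|^2+\frac{2\|\z\|^2}{\sigma^2}.\label{eq:quad}
\end{equation}
Moreover, $\K\K^\dag\preceq\Hv_S\Hv_S^\dag+\Lt_S\Lt_S^\dag\preceq2\Ph_S\Ph_S^\dag+3\Lt_S\Lt_S^\dag$. Concavity of $\log\det$ gives
\begin{equation}
\log\det(\tau^2\Id+\K\K^\dag)\le\sum_{i=1}^\ell\log(\tau^2+\varsigma_i^2)+\ell\log2+3|S|.\label{eq:det}
\end{equation}

Bound $q(\y)$ below by this single term, and bound the exponential in $p_{\Ph_S,\sigma}$ above by one. The determinants then contribute
\[
\frac12\sum_{i=1}^\ell\log\frac{\tau^2+\varsigma_i^2}{\sigma^2+\varsigma_i^2}\le\frac\ell2\log2+\int_\sigma^\tau\#\{i:\varsigma_i\le v\}\frac{dv}v.
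\]
Insert this bound and \eqref{eq:prior}--\eqref{eq:det} into \eqref{eq:dual}. Since $\E|S|=\E\|\x\|^2=bk$, $\E\|\z\|^2=\ell\sigma^2$ and $n/k=bB$, we obtain \eqref{eq:info}.

\section{Proof of Theorem~\ref{th:suff}}\label{app:suff}

We construct, for each $\varepsilon>0$, a scheme whose error is eventually at most $\varepsilon k$. This suffices because $\MMSE$ and $\Err$ are infima over schemes.

\subsection{Parameters}
Let $\mu_*$ be $\mon$ in case (a) and $\mor$ in case (b). Fix $\lambda>1$ and an integer $N_0$ with $(1+1/N_0)\lambda^2\mu_*<\mu$. For a large constant $P$, put
\begin{align*}
&\text{(a)}\quad\theta=\min\{1,\mon/3\},&&r=\lceil\lambda^2(\mon-\theta)P\rceil;\\
&\text{(b)}\quad\theta=1,&&r=\lceil\lambda^2P/(a+\tfrac12)\rceil.
\end{align*}
A cell has a \emph{search part} of $\lfloor\theta PB\rfloor$ blocks and $J$ groups of $\lfloor(1-\theta)PB/J\rfloor$ blocks each. If $\theta=1$, we take $J=0$. Put $s=\lceil\lambda\theta P\rceil$ and, if $J>0$, $s'=\lceil\lambda(1-\theta)P/J\rceil$. Let $\varepsilon_P$ bound, uniformly in $B$, the probability that the search part has more than $s$ active blocks or some group has more than $s'$. By Chebyshev's inequality, we may take $\varepsilon_P\to0$ as $P\to\infty$.

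Below, $\x^{(i)}$ denotes the first coordinates of the blocks in the search part of cell $i$, and $\mathbf v^{(i)}$ denotes all other coordinates of that cell. We make four choices.
\begin{enumerate}
\item If $\theta<1$, then $a>0$. As $P\to\infty$, $Js'/r$ tends to $\alpha=(1-\theta)/(\lambda(\mon-\theta))$, and \eqref{eq:on} gives $\alpha<1-e^{-a}$. The sum $\sum_{j\le J}(\alpha/J)/(1-j\alpha/J)$ tends to $-\log(1-\alpha)<a$ as $J\to\infty$. Fix $J$ so that $u_J<a$ in Lemma~\ref{lem:base} for all large $P$ and small $\eta'$. If $J=0$, then $u_J=0$. In case (a), we also have $bJs'+(b-1)s\le r$ for large $P$.
\item Fix $D$, independent of $P$, with $rD\ge2s$ for all large $P$.
\item Given a large $P$, we have $r-1>2s$ in case (a) and $s/(r-1)<a+\frac12$ in case (b). For an integer $q$, put
\[
\kappa=(q+3)s,\qquad\beta=\max\Big\{0,\frac{\kappa+2}{q(r-1)}-\frac12\Big\}.
\]
Choose $q\ge2$ so large that $\beta=0$ in case (a), and $\beta=0$ or $\beta<a$ in case (b).
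\item Now $\beta+u_J$ is zero or less than $a$. Choose $\eta>0$ so small that $g=\snr^\eta$ satisfies
\begin{equation}
\sigma B^{1/2+\beta+u_J}g^{D+3}\to0.\label{eq:room}
\end{equation}
\end{enumerate}
A last constant $W>\max\{s,2P\}$ is chosen after all the others.

\subsection{The kernel}
We use the schedule \eqref{eq:frame}. Divide the positions of $\x^{(i)}$ into $W$ buckets of size at most $L=\lceil\theta PB/W\rceil\le B$, and number the positions of each bucket from zero.

\emph{Coarse rounds.} Put $\omega_j=g^{j-D-2}B^{-1/2-\beta}$ for $0\le j\le D$. Rounds $1,\dots,D$ together apply to the bucket sums a fixed $rD\times W$ Vandermonde matrix with distinct nodes in $(0,1]$. Fit an $s$-sparse vector to the answers by least squares, and select $s$ buckets that contain its support. These buckets are the initial \emph{lists}. Any $2s$ columns of the matrix are independent. Hence, if at most $s$ buckets contain active blocks and the answers have errors $o_P(1)$, all these buckets are selected with probability $1-o(1)$.

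\emph{Fine rounds.} These come in periods $h=1,\dots,\bar h$. Each period has $s$ rounds, one for each list, so $T=D+s\bar h$. Starting from $\Pi_1=M_1=1$, define
\[
\gamma_h=(g\Pi_h)^{1/\kappa},\qquad\Pi_{h+1}=\Pi_h\gamma_h,\qquad Q_h=\lceil\gamma_h^q\rceil,\qquad M_{h+1}=M_hQ_h^{r-1}.
\]
Thus $\gamma_{h+1}=\gamma_h^{1+1/\kappa}$. Let $\bar h$ be the last $h$ with $M_h\le L$. A round $j$ in period $h$ has weight $\omega_j=\gamma_h^{q+3}\omega_{j-1}$.

At the start of period $h$, each list is a residue class modulo $M_h$ within its bucket. The $r$ rows of its round vanish off the list. The first row equals one on the list. At position $m$ of the list, the other rows contain the lowest $r-1$ base-$Q_h$ digits of $\lfloor m/M_h\rfloor$, each divided by $Q_h$. Divide the corresponding answers by the first answer, multiply by $Q_h$, and round. Retain the positions that have the resulting digits. Suppose that the list contains exactly one nonzero entry $v$, and that all answers have error less than $|v|/(5Q_h)$. Then each ratio has error less than $1/(2Q_h)$, so this entry is retained.

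\emph{Reading.} After round $T$, each list has at most one position. These positions are measured directly with unit rows, and $\hat\x^{(i)}$ equals the outcomes there and zero elsewhere. In case (b), all $b$ coordinates of these blocks are measured. Let $\zeta_i$ be the $\ell_1$ norm of the noise samples reserved for reading cell $i$, so that $\E\zeta_i\le C\sigma$.

\emph{Base term.} In case (a) only, add $(\omega_0/g)\G\mathbf v^{(t)}$ to \eqref{eq:frame} for $t\ge1$. Here $\G$ comes from Lemma~\ref{lem:base} with $\delta=(\sigma gB^{u_J}/\omega_0)^{1/2}$, which tends to zero by \eqref{eq:room}. Since $\E\|\G\mathbf v\|^2=\|\G\|_F^2/B\le g^2$, this term has expected norm at most $\omega_0$.

\subsection{Energy and number of measurements}
In period $h$, the weights are at most $\omega_Dg\Pi_h^{\kappa+1}$, and a list has at most $2L/M_h\le2B\Pi_h^{-q(r-1)}$ positions. All entries of the $\A_{i,j}$ lie in $[0,1]$, and $\Pi_h^{q(r-1)}\le B$. A fine round therefore contributes to each row a vector of norm at most
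\[
\sqrt2\,g^{-1}B^{-\beta}\Pi_h^{\kappa+1-q(r-1)/2}\le\frac{\sqrt2}{g\Pi_h}.
\]
The same bound holds for $\omega_j$ itself. The coarse rounds and the base term contribute $O(g^{-2})$. For every outcome, each search row thus has norm $O(1/g)$, and $\sum_j\omega_j\le1$ eventually.

From $\gamma_{\bar h}^\kappa\le gB$ we get $(1+1/\kappa)^{\bar h-1}\le1+1/(2\eta a_n)$. Hence $2^T\le C(2+1/a_n)^C=o(k)$ by \eqref{eq:regime}. Use batches of $N_02^T$ cells, and estimate the leftover blocks by zero, at a cost of $o(k)$. A batch takes at most $(N_0+1)2^T$ frames, each with at most $\lambda^2\mu_*P+b+1$ rows. For large $P$, the total is eventually at most $\ell$.

\subsection{Errors in the fine rounds}
A failed search cannot be cancelled, so it may corrupt other searches. We show that such failures do not spread. For a fine round $j$ of cell $i$, define two events:
\begin{itemize}
\item $\mathcal L_{i,j}$: a nonzero entry is removed from the list in this round;
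\item $\mathcal F_{i,j}$: the list used in this round contains a nonzero entry that is never read.
\end{itemize}
Clearly $\mathcal F_{i,j}\subseteq\bigcup_{j'\ge j}\mathcal L_{i,j'}$. The lists are nested over time and lie in distinct buckets. Outside $\mathcal F_{i,j}$, therefore,
\begin{equation}
\|\A_{i,j}(\x^{(i)}-\hat\x^{(i)})\|_\infty\le\zeta_i.\label{eq:cancel}
\end{equation}

Let round $j$ of cell $i$ lie in period $h$ and frame $t$. Let $\Xi$ be the sum of the sup-norms of the noise $\z_t$ and of the base term, plus
\[
\sum_{j'<j}\omega_{j'}\|\x^{(c(t,j'))}\|_1+\sum_{j'}\omega_{j'}\zeta_{c(t,j')}.
\]
This variable does not depend on the decisions of the scheme, and $\E\,\Xi\le C\omega_{j-1}$. Let $\mathcal E_{i,j}$ be the event that at least one of the following holds:
\begin{enumerate}
\item $\Xi>\gamma_h\omega_{j-1}$;
\item a nonzero entry of $\x^{(i)}$ has modulus less than $1/\gamma_h$;
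\item two nonzero entries of $\x^{(i)}$ share a bucket and a residue modulo $M_h$.
\end{enumerate}
Markov's inequality and a count of pairs give
\[
\Pr(\mathcal E_{i,j})\le\epsilon_j:=\frac C{\gamma_h}+\frac{2P^2}{WM_h}.
\]

Suppose that neither $\mathcal E_{i,j}$ nor any $\mathcal F_{c(t,j'),j'}$ with $j'>j$ occurs. By \eqref{eq:answer} and \eqref{eq:cancel}, the answers have error at most $\gamma_h^{-q-2}$. This is less than $1/(5Q_h\gamma_h)$ once $\gamma_1>10$, so $\mathcal L_{i,j}$ does not occur. With $p_j=\max_i\Pr(\mathcal L_{i,j})$, it follows that
\[
p_j\le\epsilon_j+\sum_{j'>j}(j'-j)p_{j'}.
\]
Multiply by $4^j$, sum over the fine rounds, and use $\sum_{m\ge1}m4^{-m}=4/9$. We obtain
\begin{equation}
\Delta:=\sum_j4^jp_j\le\frac95\sum_j4^j\epsilon_j\le\frac{C'}W+o(1),\label{eq:Delta}
\end{equation}
where $C'$ does not depend on $W$. The last step uses $M_h\ge\gamma_h$ for $h\ge2$, together with $\sum_h4^{sh}/\gamma_h\to0$. The latter holds because $\gamma_1\to\infty$ and $\gamma_h$ grows doubly exponentially in $h$.

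Thus $\Delta$ bounds the probability of any event $\mathcal L$ in a given cell. It also bounds the probability of any event $\mathcal F$ in a given frame.

\subsection{Errors in the coarse rounds and final estimate}
Call a cell \emph{located} if all nonzero entries of its search vector are read. Such a cell satisfies $\|\x^{(i)}-\hat\x^{(i)}\|_1\le\zeta_i$.

The coarse answers of cell $i$ have errors $O_P(1/g)$ provided that two conditions hold. First, no event $\mathcal F$ occurs in its $D$ coarse frames. Second, the cells in higher coarse rounds of those frames are located. There are at most $D^2$ such cells, and each has index at most $i-2^{T-D}$.

Let $\pi_m$ be the largest probability that a cell of index at most $m2^{T-D}$ in a batch is not located. Then $\pi_0=0$ and
\[
\pi_m\le\varepsilon_P+(D+1)\Delta+o(1)+D^2\pi_{m-1}.
\]
Only $m\le N_02^D$ occurs, and $N_0$ and $D$ do not depend on $P$ or $W$. By \eqref{eq:Delta}, taking first $P$ and then $W$ large makes the probability of not being located arbitrarily small in the limit, uniformly over cells.

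In case (b), the only errors in a located cell are reading noises, which exceed $K\sigma$ with probability $o(1)$. Any cell has at most $bs$ errors in addition to its number of nonzero entries. By the Cauchy--Schwarz inequality, cells that are not located contribute an arbitrarily small multiple of $P$ errors per cell. This proves (b).

In case (a), suppose that cell $i$ and the cells in the coarse rounds of frame $i$ are located, and that no event $\mathcal F$ occurs in that frame. Subtracting all search terms from $\y_i$ leaves the base term plus an error $O_P(\sigma)$. Thresholding the readings of cell $i$ at $\sqrt\sigma$ identifies the active blocks of its search part with probability $1-o(1)$. The vector $\mathbf v^{(i)}$ is regular except with probability $\varepsilon_P$. Lemma~\ref{lem:base} therefore estimates it with error $o(1)$.

The whole cell is now estimated with error $o(1)$, except on an event of arbitrarily small probability. Replace the estimate by zero if its norm exceeds $2\sqrt{bP}$. The squared norm of a cell has mean at most $bP$ and variance $O(P)$. This replacement thus affects an accurate estimate with probability that vanishes as $P\to\infty$. By the Cauchy--Schwarz inequality, the mean-squared error per cell is an arbitrarily small multiple of $P$. There are at most $(1+o(1))k/P$ cells, which proves (a).

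\end{document}
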